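\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\omu}{\overline{\mu}}

\begin{document}
\title[Classification of knots and links up to double twists]{Classification of knots and links\\ up to double twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify knots up to Fox's congruence modulo $(2,q)$ for every $q\geq0$. In particular, all knots are congruent modulo $(2,2)$, as Nakanishi and Suzuki conjectured in 1987. We also show that link-homotopic links are congruent modulo $(2,2)$, and we classify all links up to this congruence.
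\end{abstract}

\maketitle

\section{Introduction}
In 1958, R.~H.~Fox~\cite{Fox} began the study of knots modulo twisting. Let $L$ be an ordered oriented link in $S^{3}$ and $C$ an unknot disjoint from $L$. Surgery on $C$ with coefficient $\pm1/n$ puts $n$ full twists into the strands encircled by $C$. Two links are {\em congruent modulo $(n,q)$} if they are related by ambient isotopies and such surgeries, where the total linking number $\lk(C,L)$ is always a multiple of~$q$. For $n=2$ we call the surgery a {\em double twist} along~$C$.

Fox obtained a necessary condition for congruence from Alexander matrices. Y.~Nakanishi and S.~Suzuki~\cite{NS} sharpened it, and M.~Lackenby~\cite{La} found further conditions using quantum invariants. Much less is known about sufficient conditions. Nakanishi and Suzuki conjectured that all knots are congruent modulo $(2,1)$ and modulo $(2,2)$. In~\cite{N}, Nakanishi proved the first half, by showing that linking numbers modulo~$2$ classify links modulo $(2,1)$. We know of no earlier proof of the second half.

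A double twist on two strands is a {\em $4$-move}. The second half is therefore a weak form of Nakanishi's conjecture that $4$-moves unknot every knot~\cite[Problem~1.59]{Ki}. That conjecture is not settled here.

In this paper we determine the congruence classes of knots modulo $(2,q)$ for all~$q$. Put $R=\F[t^{\pm1}]$ and $x=t+t^{-1}$. The Alexander module of a knot $K$ with coefficients in $\F$ has a unique decomposition
\[
M(K)\cong R/(d_{1})\oplus R/(d_{2})\oplus\cdots,
\]
where each $d_{i}\in\F[x]$ has constant term $1$, $d_{i+1}$ divides $d_{i}$, and almost all $d_{i}$ are~$1$. The product $\Delta_{K}=d_{1}d_{2}\cdots$ is the Alexander polynomial modulo~$2$. Define $g_{q}\in\F[x]$ by
\[
g_{q}=\begin{cases}
t^{-q/2}(1+t^{q}) & (q\text{ even}),\\
t^{-(q+1)/2}(1+t)(1+t^{q}) & (q\text{ odd}),
\end{cases}
\]
so that $g_{0}=0$ and $g_{1}=g_{2}=x$. With $q$ fixed, set
\[
c_{i}(K)=\gcd(d_{i},g_{q}),\qquad \delta(K)=\frac{\Delta_{K}}{c_{2}(K)c_{3}(K)\cdots}\in\F[x].
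\]

\begin{theorem}\label{th-knot}
Let $q\geq0$ be an integer. Two knots $K$ and $K'$ are congruent modulo $(2,q)$ if and only if $c_{i}(K)=c_{i}(K')$ for all $i\geq2$ and $\delta(K)\equiv\delta(K')\pmod{g_{q}}$.
\end{theorem}

\noindent
The proof produces an explicit representative of each class (Proposition~\ref{prop-rep}). For $q=2$ the invariants are trivial, and the conjecture of Nakanishi and Suzuki follows.

\begin{corollary}\label{cor-NS}
All knots are congruent modulo $(2,2)$.
\end{corollary}

\begin{corollary}\label{cor-finite}
Let $q\geq2$. There are finitely many congruence classes of knots modulo $(2,q)$ if and only if $q$ is a power of~$2$. In that case there are exactly $2^{q/2-1}$ classes, and they are distinguished by the parities of the coefficients $a_{2},a_{4},\ldots,a_{q-2}$ of the Conway polynomial.
\end{corollary}

\noindent
In~\cite{NS} (see also the introduction of~\cite{N}), the number of classes is stated to be infinite whenever $n>1$ and $(n,q)\neq(2,1),(2,2)$. Corollary~\ref{cor-finite} shows that all the pairs $(2,2^{k})$ have to be excluded from that statement.

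For links, A.~Kawauchi asked whether link-homotopy implies $4$-move equivalence. M.~K.~D\k{a}bkowski and J.~H.~Przytycki~\cite{DP} found a counterexample with three components. The answer changes if any even number of strands may be twisted.

\begin{theorem}\label{th-lh}
Link-homotopic links are congruent modulo $(2,2)$.
\end{theorem}

For $L=K_{1}\cup\cdots\cup K_{m}$, let $\Lambda_{L}$ be the matrix over $\F$ whose off-diagonal entries are $\lk(K_{i},K_{j})$ and whose rows sum to zero. In Section~\ref{sec-link} we define an alternating bilinear form $\beta_{L}$ on $\ker\Lambda_{L}$, which can be read off from a Seifert matrix.

\begin{theorem}\label{th-link}
Two $m$-component links $L$ and $L'$ are congruent modulo $(2,2)$ if and only if $\Lambda_{L}=\Lambda_{L'}$ and $\beta_{L}=\beta_{L'}$. Every symmetric matrix $\Lambda$ with zero row sums occurs, together with every alternating form on $\ker\Lambda$ having $(1,\ldots,1)$ in its radical.
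\end{theorem}

\noindent
For example, there are $2$ classes for $m=2$ and $9$ classes for $m=3$. When the linking numbers are even, $\beta_{L}$ is given by Milnor's triple linking numbers.

\begin{corollary}\label{cor-milnor}
Two $m$-component links $L$ and $L'$ with even linking numbers are congruent modulo $(2,2)$ if and only if, for all $i<j$,
\[
\sum_{k\neq i,j}\omu_{L}(ijk)\equiv\sum_{k\neq i,j}\omu_{L'}(ijk)\pmod{2}.
\]
\end{corollary}

Our strategy resembles that of the classification of string links up to $2n$-moves and link-homotopy by H.~A.~Miyazawa, K.~Wada and A.~Yasuhara~\cite{MWY}. They obtain invariants from the fact that a twist inserts $n$th powers into the group presentation. They then simplify representatives by making a twist, moving something across it, and undoing the twist. Lemma~\ref{lem-key} is analogous to this last step. In place of claspers we use the bands of a spanning surface, as S.~Naik and T.~Stanford~\cite{NaS} did for $S$-equivalence.

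The closest recent work is a preprint of N.~Askitas~\cite{A}, according to which $4$-moves reduce every knot to one with trivial Alexander polynomial. Together with~\cite{NaS} and Lemma~\ref{lem-string}, this would give another route to Corollary~\ref{cor-NS}. We make no use of it.

\section{Preliminaries}\label{sec-pre}
In this section, we fix notation for congruences and Alexander modules.

\subsection{Congruences}
We write $L\sim_{q}L'$ for congruence modulo $(2,q)$. Note that $L\sim_{0}L'$ implies $L\sim_{q}L'$ for every~$q$. A connected summand can be tied in a small ball away from any twisting disk. Hence the classes of knots under $\sim_{q}$ form a commutative monoid under connected sum. We write it additively, and denote the class of $K$ by~$[K]$.

\subsection{Alexander modules modulo $2$}
Let $r\mapsto\overline{r}$ be the involution of $R$ with $\overline{t}=t^{-1}$, and put $s_{k}=t^{k}+t^{-k}$. The fixed subring is $S=\F[x]$, and it has $1,s_{1},s_{2},\ldots$ as a basis over~$\F$. Let $\cP=1+xS$ be the set of elements of $S$ with value $1$ at $t=1$. We have
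\begin{equation}\label{eq-g}
(1+t^{q})R\cap S=g_{q}S.
\end{equation}
This is clear for even~$q$. For odd $q$, it holds because $1+t^{q}$ has a simple zero at $t=1$, while an element of $S$ vanishing there is divisible by $x=t^{-1}(1+t)^{2}$.

The module $M(K)$ is the first homology, with coefficients in $\F$, of the infinite cyclic cover of the complement of~$K$. It is presented over the principal ideal domain $R$ by $tV+V^{T}$, where $V$ is a Seifert matrix. This matrix is invertible at $t=1$, and its transpose is $t$ times its conjugate. So each invariant factor $d$ has value $1$ at $t=1$ and satisfies $\overline{d}=t^{k}d$ for some~$k$. Here $k$ is even, since otherwise the terms of $d$ would pair off. Thus $d$ has a unique associate in $\cP$. This gives the polynomials $d_{i}$ of the introduction, and $\Delta_{K}=\sum_{j}a_{2j}(K)x^{j}$.

\section{Alexander invariants and double twists}
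This section proves the ``only if'' part of Theorem~\ref{th-knot}. The congruence of matrices with which the proof starts is due to Fox~\cite{Fox}.

\begin{theorem}\label{th-inv}
If $K\sim_{q}K'$, then $c_{i}(K)=c_{i}(K')$ for all $i\geq1$, and $\delta(K)\equiv\delta(K')\pmod{g_{q}}$.
\end{theorem}

\begin{proof}
Suppose that $K'$ is obtained by one double twist along $C$, with $\lk(C,K)\in q\Z$. Take a diagram of $K$, with at least one crossing, in which $C$ encircles $N$ parallel strands. Cut these strands at $C$, and let $a_{i}$ and $b_{i}$ be the Wirtinger generators on the two sides of the $i$th cut. The group of $K$ is presented by the crossing relations together with $b_{i}=a_{i}$. For $K'$ the latter relations are replaced by
\[
b_{i}=w^{2}a_{i}w^{-2},
\]
where the word $w$ represents $C$ with a suitable orientation. Its exponent sum $\ell$ lies in~$q\Z$. Omit the same redundant crossing relation from both presentations, and the same column from both Alexander matrices. We obtain square presentation matrices $A$ and $A'$ of $M(K)$ and $M(K')$. In $R$, each Fox derivative $\partial$ satisfies
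\[
\partial(w^{2}a_{i}w^{-2})=(1+t)(1+t^{\ell})\,\partial w+t^{2\ell}\,\partial a_{i}\equiv\partial a_{i}\pmod{1+t^{q}}.
\]
Hence $A'\equiv A\pmod{1+t^{q}}$. If $q=0$ then $A'=A$, and we are done.

Let $q>0$. Since $d_{i}$ is prime to $1+t$, we have $M(K)/(1+t^{q})M(K)\cong\bigoplus_{i}R/(c_{i}(K))$. Therefore $c_{i}(K)=c_{i}(K')$, and we write $c_{i}$ for both.

After multiplying both matrices by the same invertible matrices, we may assume that $A$ is diagonal with entries $d_{i}$. Then $\det A'=t^{k}\Delta_{K'}$ for some~$k$, and $\det A'-\det A$ is a sum of multiples of
\[
(1+t^{q})^{|I|}\prod_{i\notin I}d_{i},
\]
where $I$ runs over the nonempty sets of indices. For $j\in I$, this product is divisible by $(1+t^{q})\prod_{i\neq j}c_{i}$. Since $c_{j}$ divides $c_{1}$, it is divisible by $(1+t^{q})\prod_{i\geq2}c_{i}$. Writing $\delta=\delta(K)$ and $\delta'=\delta(K')$, we get
\begin{equation}\label{eq-unit}
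t^{k}\delta'\equiv\delta\pmod{1+t^{q}}.
\end{equation}

It remains to remove the factor~$t^{k}$. Let $2^{v}$ be the largest power of $2$ dividing~$q$. In the finite local ring $R/(1+t^{2^{v}})=\F[\Z/2^{v}]$, the element $\delta'$ is a unit, so its inverse is one of its powers. By~(\ref{eq-unit}), $t^{k}$ lies in the image of~$S$. An element of this image has equal coefficients at mutually inverse group elements, and coefficient $0$ at an element of order two. Hence $2^{v}$ divides $k$, and so $\gcd(2k,q)$ divides~$k$.

Comparing~(\ref{eq-unit}) with its conjugate gives $(1+t^{2k})\delta'\equiv0\pmod{1+t^{q}}$. The ideal generated by $1+t^{2k}$ and $1+t^{q}$ is generated by $1+t^{\gcd(2k,q)}$, so it contains $1+t^{k}$. Thus $\delta'\equiv t^{k}\delta'\equiv\delta\pmod{1+t^{q}}$, and~(\ref{eq-g}) finishes the proof.
\end{proof}

\section{Spanning surfaces}\label{sec-surface}
Most of our double twists will be performed on the bands of a surface. In this section we set up this method and settle the case $q=0$.

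\subsection{Definitions}
A {\em spanning surface} of a link $L$ is a compact surface $F\subset S^{3}$ with boundary $L$. It need not be orientable or connected. A {\em Seifert surface} is a connected spanning surface oriented compatibly with~$L$. We put $H(F)=H_{1}(F;\F)$ and write $y\cdot z$ for the intersection form on $H(F)$. Its radical is spanned by the components of~$L$.

The {\em Gordon--Litherland form}~\cite{GL} is the symmetric form $G(y,z)=\lk(y,\widetilde{z})$ on $H_{1}(F;\Z)$, where $\widetilde{z}$ is obtained by pushing $2z$ off $F$ in both normal directions. It reduces modulo $2$ to the intersection form. If $\xi(y)$ counts algebraically the passages of $y$ through a band of $F$, then a half-twist in this band adds $\pm\xi(y)\xi(z)$ to $G(y,z)$.

Let $C$ be an unknot disjoint from~$F$. Then $\lk(C,L)$ is even, and it is zero if $F$ is a Seifert surface. A double twist along $C$ carries $F$ to a new surface and adds $\pm4\lk(y,C)\lk(z,C)$ to $G(y,z)$. In particular, it preserves $G$ modulo~$4$.

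For a Seifert surface $F$, let $\theta$ denote the Seifert form reduced modulo~$2$. Thus $\theta(y,z)+\theta(z,y)=y\cdot z$ on $H(F)$. We use two standard facts.
\begin{itemize}
\item[(S1)] Every bilinear form on $H(F)$ satisfying this identity is obtained by twisting and clasping the bands of~$F$.
\item[(S2)] Given a linear function $\xi$ on $H(F)$, we can attach a tube to $F$ so that the homology becomes $H(F)\oplus\langle a,b\rangle$, where $\theta(a,\,\cdot\,)=0$, $\theta(b,a)=1$, $\theta(b,b)=0$, and
\[
\theta(y,a)=0,\qquad\theta(y,b)=\theta(b,y)=\xi(y)\qquad(y\in H(F)).
\]
\end{itemize}

\subsection{Some lemmas on bands}
The first lemma is the string link version of Nakanishi's theorem~\cite{N}.

\begin{lemma}\label{lem-string}
Two string links whose linking numbers agree modulo $2$ are related by isotopies and double twists.
\end{lemma}

\begin{proof}
Double twists on pairs of strands make the linking numbers equal. String links with equal linking numbers are related by delta moves (\cite[Theorem~C]{NaS}, which extends~\cite{MN}). Up to isotopy, a delta move inserts or deletes the commutator of $a=A_{12}$ and $b=A_{13}$ on three parallel strands, where the $A_{ij}$ are the standard pure braid generators. The full twist $\tau=A_{12}A_{13}A_{23}$ is central, so
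\[
aba^{-1}b^{-1}=(ab)^{2}\,(b^{-1}a^{-2}b)\,b^{-2}=\tau^{2}A_{23}^{-2}\,(b^{-1}a^{-2}b)\,b^{-2}.
\]
Each of the four squares on the right is removed by a double twist.
\end{proof}

\begin{lemma}\label{lem-surface}
Let $\varphi:F\to F'$ be a homeomorphism of connected spanning surfaces which preserves the Gordon--Litherland form modulo~$4$. Then $\varphi$ is realized by ambient isotopies and double twists along unknots disjoint from the surface.
\end{lemma}

\begin{proof}
Write $F$ as a disk with $r$ thin bands, and let $y_{1},\ldots,y_{r}$ be the corresponding basis of $H_{1}(F;\Z)$. After an isotopy, $\varphi$ is the identity on the disk. The exterior of the disk is a ball, in which the cores of the bands of $F$ and $F'$ form two tangles with the same endpoints. Identify this ball with $D^{2}\times[0,1]$ so that both tangles are string links.

For $i\neq j$, a crossing change between the $i$th and $j$th bands changes their linking number by $\pm1$ and $G(y_{i},y_{j})$ by twice that amount. Other crossing changes, and twists of bands, affect neither number. So the linking numbers of the two string links agree modulo~$2$. By Lemma~\ref{lem-string}, double twists along unknots missing the surface make the cores coincide.

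These twists preserve $G$ modulo~$4$. Comparing the values $G(y_{i},y_{i})$, we see that corresponding bands now differ by a multiple of four half-twists. Double twists around single bands remove this difference.
\end{proof}

\begin{lemma}\label{lem-seifert}
Let $F$ and $F'$ be Seifert surfaces of $m$-component links $L$ and $L'$. Suppose that an isomorphism $\Phi:H(F)\to H(F')$ preserves $\theta$ and sends the $i$th component of $L$ to that of $L'$ for each~$i$. Then $L\sim_{0}L'$.
\end{lemma}

\begin{proof}
Write $H(F)=V\oplus W$, where $V$ is the radical of the intersection form. Put $\tau_{w}(y)=y+(y\cdot w)w$. The automorphisms of $H(F)$ that fix $V$ pointwise and preserve the intersection form are generated by the transvections $\tau_{w}$ and the maps
\[
y\longmapsto y+(y\cdot w)v=\tau_{w+v}\tau_{w}(y)\qquad(w\in W,\ v\in V).
\]
Every class in $H(F)$ is represented by a simple closed curve, so these generators are induced by products of Dehn twists.

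The surfaces $F$ and $F'$ have the same genus. Hence $\Phi$ is induced by an orientation-preserving homeomorphism that respects the order of the components. On a Seifert surface, $G$ differs from twice the integral Seifert form by the integral intersection form. So this homeomorphism preserves $G$ modulo $4$, and Lemma~\ref{lem-surface} applies.
\end{proof}

The algebraic fact behind the next proposition belongs to the classical theory of conjugacy in symplectic groups~\cite{W}. We include a direct argument.

\begin{proposition}\label{prop-zero}
If $M(K)\cong M(K')$, then $K\sim_{0}K'$.
\end{proposition}

\begin{proof}
Let $F$ be a Seifert surface of $K$, and suppose that $\theta$ is singular. Choose $a\neq0$ with $\theta(a,\,\cdot\,)=0$, so that $\theta(y,a)=y\cdot a$ for all~$y$. Choose $b$ with $a\cdot b=1$. Replacing $b$ by $a+b$ if necessary, we have $\theta(b,b)=0$. By (S1), the restriction of $\theta$ to the symplectic complement of $\langle a,b\rangle$ is the form of a Seifert surface of some knot~$K_{0}$. By (S2), $K_{0}$ also has a Seifert surface with form~$\theta$. Hence $K\sim_{0}K_{0}$ by Lemma~\ref{lem-seifert}, and $M(K_{0})\cong M(K)$. Repeating this, we may assume that $K$ and $K'$ have nonsingular forms $\theta$ and $\theta'$, on spaces $H$ and~$H'$.

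Define $T:H\to H$ by $\theta(z,y)=\theta(y,Tz)$. Then $T$ preserves $\theta$, and $M(K)$ is isomorphic to $H$ with $t$ acting as~$T$. We also have $y\cdot z=\theta(y,(1+T)z)$. Thus $\omega=(1+T)^{-1}$ exists, and $\theta(y,z)=y\cdot\omega z$.

Use the isomorphism of modules to identify $H'$ with $H$ and $T'$ with~$T$. Let $*$ denote the adjoint with respect to the intersection form of~$H$. The intersection form of $H'$ is $(uy)\cdot z$ for an automorphism $u$ which commutes with $T$ and satisfies $u^{*}=u$. The ring $E=\F[T,u]$ is finite, commutative and closed under~$*$, and $\omega+\omega^{*}=1$. Let $E_{0}$ be its subring of self-adjoint elements. For $\alpha,\gamma\in E_{0}$ and $h=\alpha+\gamma\omega$, we have
\[
h^{*}h=\alpha^{2}+\alpha\gamma+\omega\omega^{*}\gamma^{2}.
\]

We solve $h^{*}h=u$ in each local factor of~$E_{0}$. The residue field is finite of characteristic $2$, so there is a unit $\alpha$ with $\alpha^{2}\equiv u$ modulo the maximal ideal. Then $\gamma=0$ is a simple root of the equation modulo this ideal, and Hensel's lemma gives a solution. The resulting $h$ is invertible, and
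\[
\theta(hy,hz)=(uy)\cdot\omega z=\theta'(y,z).
\]
Lemma~\ref{lem-seifert} now shows that $K\sim_{0}K'$.
\end{proof}

\section{Proof of Theorem~\ref{th-knot}}
Theorem~\ref{th-inv} and Proposition~\ref{prop-zero} settle the case $q=0$. In this section we fix $q>0$ and write $g=g_{q}$. Note that $x$ divides~$g$.

We first recall the surgery construction of knots with cyclic Alexander module, due to J.~Levine~\cite{Le}. Take a knot $U$ and two disjoint meridian disks of~$U$. Join them by a band $B$ disjoint from $U$, so as to form an embedded disk whose boundary $J$ has $\lk(J,U)=0$. Then $(+1)$-surgery on $J$ turns $U$ into a knot $K(U,B)$ in~$S^{3}$. This modification takes place in a thin ball around the disk. Hence a double twist along an unknot $C$ missing $U$ and the disk induces a double twist of $K(U,B)$, with linking number $\lk(C,U)$.

Now let $U$ be the unknot, and let $\widetilde{J}$ be a lift of $J$ to the infinite cyclic cover of its complement. Then $M(K(U,B))\cong R/(f_{B})$, where
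\[
f_{B}=1+\sum_{k>0}\lk(\widetilde{J},t^{k}\widetilde{J})\,s_{k}\in\cP;
\]
see~\cite[Section~7.C]{R}. We say that a self-crossing change of $J$, or of $B$, has {\em winding number} $\pm k$ if a loop cut off by the double point has linking number $\pm k$ with~$U$. Such a crossing change of $J$ adds $s_{k}$ to~$f_{B}$.

The two edges of $B$ lift to adjacent sheets in~$\widetilde{J}$. So a full twist in $B$ adds $s_{1}=x$ to~$f_{B}$. A self-crossing change of $B$ with winding number $\pm k$ consists of four crossing changes of $J$, and it adds
\begin{equation}\label{eq-band}
s_{k-1}+2s_{k}+s_{k+1}=xs_{k}.
\end{equation}
Starting from a trivial band, for which $f_{B}=1$, we can therefore realize every $f\in\cP$ as~$f_{B}$.

Let $K_{f}$ be any knot with $M(K_{f})\cong R/(f)$. By Proposition~\ref{prop-zero}, the class $[f]=[K_{f}]$ depends only on~$f$. The same proposition gives $[1]=0$ and
\begin{equation}\label{eq-sum}
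[K]=\sum_{i}[d_{i}],\qquad [ff']=[f]+[f']\ \text{ if }\gcd(f,f')=1.
\end{equation}

The next lemma is the main geometric step.

\begin{lemma}\label{lem-key}
If $f,f'\in\cP$ and $f\equiv f'\pmod{x^{2}g}$, then $[f]=[f']$.
\end{lemma}

\begin{proof}
Let $f=f_{B}$. Choose $q$ short arcs of $U$ and two short pieces $a$ and $b$ of~$B$. Join them by a tree in the complement and thicken the tree. This gives a ball $D^{2}\times[0,1]$ meeting $U\cup B$ in a trivial braid. We arrange that its strands are $b,u_{1},\ldots,u_{q},a$ in this order, where the $u_{i}$ are the arcs of $U$ and all point upward. Write $u$ for the set of the $u_{i}$, and $\tau_{X}$ for the full twist on a set $X$ of consecutive strands.

The braid $P=\tau_{ua}\tau_{u}^{-1}$ takes $a$ once around~$u$. The braid $\tau_{bua}\tau_{bu}^{-1}$ takes $a$ once around $b$ and $u$ together. The latter equals $YP$, where $Y$ takes $a$ once around $b$ alone. Twists on nested sets commute, so
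\[
\tau_{bua}^{2}\,\tau_{bu}^{-2}\,\tau_{u}^{2}\,\tau_{ua}^{-2}=(YP)^{2}P^{-2}=Y\,(PYP^{-1}).
\]

Insert this braid into the ball. By the left-hand side, this is done by four double twists along unknots having linking number $\pm q$ with $U$, and the twists which they put into each of the bands $a$ and $b$ cancel. By the right-hand side, the result is isotopic to a pair $(U,B')$, where $B'$ is obtained from $B$ by two crossing changes between $a$ and~$b$. The loops at these two crossing changes differ by a loop around~$u$. So their winding numbers are $\pm j$ and $\pm(j+q)$ for some~$j$. Moreover $j$ can be any integer, because the branch of the tree leading to $b$ can be wound around $U$ any number of times. By~(\ref{eq-band}),
\begin{equation}\label{eq-move}
[f]=[f+x(s_{j}+s_{j+q})]\qquad(f\in\cP,\ j\in\Z).
\end{equation}

We have $s_{j}+s_{j+q}=r+\overline{r}$ for $r=t^{j}(1+t^{q})$. Repeated use of~(\ref{eq-move}) thus gives $[f]=[f+x(r+\overline{r})]$ for all $r\in(1+t^{q})R$. For $h\in S$, the choice $r=tgh$ gives $x(r+\overline{r})=x^{2}gh$.
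\end{proof}

\begin{lemma}\label{lem-product}
Let $f,w\in\cP$, where $w$ is prime to~$g$. Then $[fw]=[f]+[w]$. In particular, $[K]=[\Delta_{K}]$ whenever $\Delta_{K}$ is prime to~$g$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, some $w'\equiv w\pmod{x^{2}g}$ is prime to~$f$. Lemma~\ref{lem-key} and~(\ref{eq-sum}) give $[fw]=[fw']=[f]+[w']=[f]+[w]$. The last assertion then follows from~(\ref{eq-sum}).
\end{proof}

We remove the factor $x^{2}$ from Lemma~\ref{lem-key} by means of two explicit knots.

\begin{lemma}\label{lem-sharp}
If $f,f'\in\cP$ and $f\equiv f'\pmod{g}$, then $[f]=[f']$.
\end{lemma}

\begin{proof}
Let $p$ be the least common multiple of $2$ and $q$, and put $u=t^{p}$. Let $\nu$ denote the order of vanishing at $t=1$. Then $n=\nu(1+u)$ is at least $2$ and equals $\nu(g)$. Let $K_{\pm}$ be the closure of the $p$-braid
\[
\sigma_{1}\cdots\sigma_{p-2}\sigma_{p-1}^{\pm1}\tau^{2},
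\]
where $\tau$ is the full twist, and put $\Delta_{\pm}=\Delta_{K_{\pm}}$. A double twist along the braid axis unknots~$K_{\pm}$. So $\Delta_{\pm}\equiv1\pmod{g}$ by Theorem~\ref{th-inv}, and $[\Delta_{\pm}]=0$ by Lemma~\ref{lem-product}. We claim that
\begin{equation}\label{eq-order}
\nu(\Delta_{+}+1)=n,\qquad\nu(\Delta_{+}+\Delta_{-})=n+2.
\end{equation}

Since $K_{+}$ is the $(p,2p+1)$-torus knot,
\[
\Delta_{+}=u^{1-p}\,\frac{1+u^{2p+1}}{1+u}\,\frac{1+t}{1+tu^{2}}
=u^{1-p}\left(1+u\,\frac{1+u^{2p}}{1+u}\right)\left(1+t\,\frac{(1+u)^{2}}{1+t}\right)^{-1}.
\]
The last two factors differ from $1$ by terms of order at least $3n$ and $2n-1$, respectively. Both numbers exceed~$n$. As $1-p$ is odd, $\nu(u^{1-p}+1)=n$. This proves the first equality.

By the skein relation, $\Delta_{+}+\Delta_{-}$ is, up to a unit, $1+t$ times the Alexander polynomial of the closure of $\sigma_{1}\cdots\sigma_{p-2}\tau^{2}$. The reduced Burau matrix of $\tau^{2}$ is $u^{2}I$. Burau's formula~\cite[Theorem~3.11]{B} therefore shows that, up to a unit,
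\[
\Delta_{+}+\Delta_{-}=\frac{(1+t)^{2}}{1+u}\,(1+u^{2})\det(I+u^{2}A),
\]
where $A$ is the reduced Burau matrix of $\sigma_{1}\cdots\sigma_{p-2}$ as a $(p-1)$-braid. The factor $1+u^{2}$ comes from the last strand. At $t=1$, $A$ is the reduced permutation matrix of a $(p-1)$-cycle, so the determinant is $p-1=1$ in~$\F$. This proves~(\ref{eq-order}).

The residues of $1+gS$ modulo $x^{2}g$ form a multiplicative group of order~$4$. Since $\nu(x^{2}g)=n+4$, the residues of $\Delta_{+}$ and $\Delta_{-}$ are distinct and nontrivial by~(\ref{eq-order}). So they generate this group. Lemmas~\ref{lem-key} and~\ref{lem-product} now give $[w]=0$ for every $w\in1+gS$.

Finally, write $f'=f+gr$ and choose $h\in S$ with $fh\equiv r\pmod{x^{2}}$. Then $f'\equiv f(1+gh)\pmod{x^{2}g}$, and hence $[f']=[f]+[1+gh]=[f]$.
\end{proof}

We can now list the representatives.

\begin{proposition}\label{prop-rep}
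Let $K$ be a knot, let $c_{i}=c_{i}(K)$, and let $f$ be the remainder of $\delta(K)$ on division by $g$ in~$S$. Then
\[
K\sim_{q}K_{f}\,\#\,K_{c_{2}}\,\#\,K_{c_{3}}\,\#\cdots.
\]
\end{proposition}

\begin{proof}
Let $i\geq2$. The polynomials $d_{i}/c_{i}$ and $g/c_{i}$ are coprime. So there is $w_{i}\in S$, prime to $g$, with $w_{i}\equiv d_{i}/c_{i}\pmod{g/c_{i}}$. We take $w_{i}=1$ when $d_{i}=1$. Then $w_{i}\in\cP$ and $d_{i}\equiv c_{i}w_{i}\pmod{g}$. By~(\ref{eq-sum}) and Lemmas~\ref{lem-product} and~\ref{lem-sharp},
\[
[K]=[d_{1}]+\sum_{i\geq2}\bigl([c_{i}]+[w_{i}]\bigr)=[d_{1}w_{2}w_{3}\cdots]+\sum_{i\geq2}[c_{i}].
\]
Since $c_{i}$ divides $d_{1}$, we have $d_{1}w_{i}\equiv d_{1}(d_{i}/c_{i})\pmod{g}$. It follows that $d_{1}w_{2}w_{3}\cdots\equiv\delta(K)\equiv f\pmod{g}$, and Lemma~\ref{lem-sharp} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th-knot}$]
The conditions are necessary by Theorem~\ref{th-inv}. They are sufficient by Proposition~\ref{prop-zero} if $q=0$, and by Proposition~\ref{prop-rep} if $q>0$.
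\end{proof}

\begin{proof}[Proof of Corollaries~$\ref{cor-NS}$ and~$\ref{cor-finite}$]
If $q\geq2$ is a power of $2$, then $g=x^{q/2}$ and every $c_{i}(K)$ is~$1$. The only invariant is $\Delta_{K}$ modulo $x^{q/2}$, and the knots $K_{f}$ realize all its $2^{q/2-1}$ possible values. For other $q$, the polynomial $g$ has a divisor $c\in\cP$ with $c\neq1$. Connected sums of different numbers of copies of $K_{c}$ are then distinguished by the~$c_{i}$.
\end{proof}

\section{Links in $S^{3}$}\label{sec-link}
We turn to links $L=K_{1}\cup\cdots\cup K_{m}$, with $q=2$. The advantage of this case is that Lemma~\ref{lem-surface} can be applied to non-orientable surfaces.

Let $F$ be a spanning surface of $L$, and let $b_{i}\in H_{1}(F;\Z)$ be the class of~$K_{i}$. The number $G(b_{i},y)$ is always even. So we have well-defined functions on $H(F)$,
\[
\lambda_{i}(y)=\tfrac12G(b_{i},y)\in\F,\qquad Q(y)=G(y,y)\in\Z/4,
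\]
and the $\lambda_{i}$ are linear. We have $\lambda_{i}(b_{j})=\lk(K_{i},K_{j})$ for $i\neq j$, and $\sum_{j}b_{j}=0$ in $H(F)$. Hence $(\lambda_{i}(b_{j}))$ is the matrix~$\Lambda_{L}$.

To {\em attach a positive or negative M\"obius band at $K_{i}$} is to take the boundary sum of $F$, along $K_{i}$, with a small unknotted band having one half-twist. This does not change the link. It adds to $H_{1}(F;\Z)$ a generator $e$, orthogonal to the old classes, with $G(e,e)=1$ or $-1$, respectively. It replaces $b_{i}$ by $b_{i}\pm2e$. Thus $\lambda_{i}(e)=1$, and $\lambda_{j}(e)=0$ for $j\neq i$.

\subsection{Link-homotopy}
A connected non-orientable $F$ is a sphere with $m$ holes and some crosscaps, whose cores we call $e_{1},\ldots,e_{r}$. The $b_{i}$ and $e_{k}$ generate $H_{1}(F;\Z)$, and $\sum\pm b_{i}=2\sum\pm e_{k}$. Consequently
\begin{equation}\label{eq-wu}
\sum_{i}\lambda_{i}(y)=\sum_{k}e_{k}\cdot y=y\cdot y.
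\end{equation}

\begin{lemma}\label{lem-crosscap}
Let $\varphi:F\to F'$ be a homeomorphism of connected non-orientable spanning surfaces, taking $L$ to $L'$ as ordered oriented links. If $\varphi$ preserves $Q$ and all the $\lambda_{i}$, then $L\sim_{2}L'$.
\end{lemma}

\begin{proof}
On our generators, $\varphi^{*}G'-G$ vanishes modulo $4$, except possibly on pairs $(e_{k},e_{l})$ with $k\neq l$, where it is even. Consider Lickorish's crosscap slide~\cite{Li} in a one-holed Klein bottle that contains $e_{k}$ and $e_{l}$ and no other crosscap. It acts by $e_{k}\mapsto-e_{k}$ and $e_{l}\mapsto e_{l}\pm2e_{k}$, and it fixes the other generators.

The pairing of $e_{k}$ with itself is odd, and its pairings with the other generators are even. So composing $\varphi$ with this slide changes $\varphi^{*}G'$ modulo $4$ only on the pair $(e_{k},e_{l})$, where it adds~$2$. After several such compositions, Lemma~\ref{lem-surface} applies.
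\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th-lh}$]
Suppose that $L$ and $L'$ have connected diagrams which differ at one self-crossing. Take corresponding checkerboard surfaces $F$ and $F'$, and make them non-orientable by attaching the same M\"obius band to both. They differ by a full twist in one band. Identifying them, we have
\[
G'(y,z)=G(y,z)\pm2\xi(y)\xi(z),
\]
where $\xi$ counts passages through this band. Both edges of the band lie on one component, so every $\xi(b_{i})$ is even. Hence there is $v\in H(F)$ with $\xi(y)\equiv v\cdot y\pmod{2}$.

Attach a positive M\"obius band to $F$ at each $K_{i}$ with $\lambda_{i}(v)=1$. Let $w$ be the sum of $v$ and the cores of the new bands. Then $\lambda_{i}(w)=0$ for all $i$, so $Q(w)$ is even by~(\ref{eq-wu}). If $Q(w)=2$, attach two more positive bands at $K_{1}$ and add their cores to~$w$. We obtain a surface $F_{1}$ and a class $w$ with
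\[
Q(w)=0,\qquad\lambda_{1}(w)=\cdots=\lambda_{m}(w)=0.
\]

Let $F_{1}'$ be obtained from $F'$ by attaching {\em negative} bands at the same places, and identify it with~$F_{1}$. The two surfaces differ by full twists in the original band and in the new bands, and each $b_{i}$ passes through each of these an even number of times. Therefore
\[
Q'(y)=Q(y)+2(w\cdot y),\qquad\lambda_{i}'=\lambda_{i}.
\]

Represent $w$ by a simple closed curve. It is two-sided because $w\cdot w=0$. The Dehn twist $\tau$ along it fixes the boundary, and acts on $H(F_{1})$ by $y\mapsto y+(w\cdot y)w$. Thus $Q\circ\tau=Q'$ and $\lambda_{i}\circ\tau=\lambda_{i}'$. Lemma~\ref{lem-crosscap}, applied to $\tau:F_{1}'\to F_{1}$, completes the proof.
\end{proof}

For $m=1$, this is a second proof of Corollary~\ref{cor-NS}.

\subsection{Classification}
Let $F$ be any spanning surface of~$L$. For $y=(y_{i})\in\ker\Lambda_{L}$, the function $\lambda_{y}=\sum y_{i}\lambda_{i}$ vanishes on the radical of the intersection form. So there is $y^{*}\in H(F)$, unique up to the radical, with $\lambda_{y}(h)=y^{*}\cdot h$ for all~$h$. Since $\sum_{j}b_{j}$ is divisible by $2$ in $H_{1}(F;\Z)$, the number $\eta_{i}=\frac14\sum_{j}G(b_{i},b_{j})$ is an integer. We define
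\[
\beta_{L}(y,z)=y^{*}\cdot z^{*}+\sum_{i}\eta_{i}y_{i}z_{i}\in\F\qquad(y,z\in\ker\Lambda_{L}).
\]
If $F$ is a Seifert surface, then $\eta_{i}=0$ and $\lambda_{i}=\theta(b_{i},\,\cdot\,)$. In this case $\beta_{L}(y,z)=y^{*}\cdot z^{*}$, which is alternating and has $(1,\ldots,1)$ in its radical.

\begin{proposition}\label{prop-beta}
The form $\beta_{L}$ does not depend on~$F$. If $L\sim_{2}L'$, then $\Lambda_{L}=\Lambda_{L'}$ and $\beta_{L}=\beta_{L'}$.
\end{proposition}

\begin{proof}
Any two spanning surfaces of a link are related by isotopy and by attaching and deleting tubes and M\"obius bands~\cite{GL,Y}. A M\"obius band at $K_{i}$ changes $\eta_{i}$ by $\pm1$ and replaces $y^{*}$ by $y^{*}+y_{i}e$. These two changes cancel in~$\beta_{L}$.

A tube does not change the~$\eta_{i}$. Let $a$ be its meridian, and represent $y^{*}$ by a curve missing the feet of the tube. A class $h$ on the new surface with $h\cdot a=0$ is represented by curves missing the tube, and so it still satisfies $\lambda_{y}(h)=y^{*}\cdot h$. Hence $y^{*}$ needs to be corrected only by a multiple of~$a$. This does not affect $y^{*}\cdot z^{*}$.

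Now let $C$ be an unknot with $\lk(C,L)$ even. It meets a spanning surface in an even number of points, and these can be removed in pairs by tubing along~$C$. The double twist along $C$ then preserves $G$ modulo $4$, and hence the~$\lambda_{i}$. It changes $\eta_{i}$ by $\pm\lk(K_{i},C)\lk(L,C)$, which is even.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th-link}$]
The ``only if'' part is Proposition~\ref{prop-beta}. Suppose that $L$ and $L'$ have the same invariants $\Lambda$ and $\beta$, and take Seifert surfaces $F$ and~$F'$. On both surfaces, identify the span of the boundary classes with $V=\F^{m}/\langle(1,\ldots,1)\rangle$. The restriction of $\theta$ to $V$ is induced by~$\Lambda$. Write $V=V_{0}\oplus V_{1}$, where $V_{0}$ is the image of $\ker\Lambda$. Then $\theta$ is nonsingular on~$V_{1}$.

By attaching tubes as in (S2), we may assume that $\lambda_{y}\neq0$ on both surfaces for every nonzero $y\in V_{0}$, and that $F$ and $F'$ have the same genus. Choose a complement $W$ of $V$ in $H(F)$ with $\theta(V_{1},W)=0$, and choose $W'$ likewise. The intersection forms on $W$ and $W'$ are nonsingular. The assignment $y\mapsto y^{*}$ defines injections of $V_{0}$ into $W$ and $W'$, and both pull the intersection form back to~$\beta$. By Witt's extension theorem for symplectic spaces, some isometry $\Psi:W\to W'$ carries the first injection to the second.

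Put $\Phi=\mathrm{id}_{V}\oplus\Psi$. The form $D=\Phi^{*}\theta'-\theta$ is symmetric, because $\Phi$ preserves the intersection form. By construction it vanishes on $V\times H(F)$. Write $F$ as a disk with bands, so that the cores of the first $m-1$ bands represent $b_{1},\ldots,b_{m-1}$ and the remaining bands have both edges on~$K_{m}$. In this basis, the nonzero entries of $D$ involve only the remaining bands. We can therefore add $D$ to $\theta$ by full twists in those bands and crossing changes between them.

All these operations are self-crossing changes of~$K_{m}$. So the resulting link $L''$ satisfies $L\sim_{2}L''$ by Theorem~\ref{th-lh}. It also satisfies $L''\sim_{0}L'$ by Lemma~\ref{lem-seifert}.

Finally, let $\Lambda$ and $\beta$ be given. Choose a symplectic space $W$ and a linear map $\rho:V\to W$ which vanishes on $V_{1}$ and pulls the symplectic form back to $\beta$ on~$V_{0}$. By (S1), some Seifert surface has homology $V\oplus W$, with $\theta$ induced by $\Lambda$ on $V$ and with $\theta(y,h)=\rho(y)\cdot h$ for $y\in V$ and $h\in W$. Its boundary has the required invariants.
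\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor-milnor}$]
Here $\Lambda_{L}=0$. Let $\varepsilon_{1},\ldots,\varepsilon_{m}$ be the standard basis of~$\F^{m}$. By Theorem~\ref{th-link}, it suffices to show that
\[
\beta_{L}(\varepsilon_{i},\varepsilon_{j})\equiv\sum_{k\neq i,j}\omu_{L}(ijk)\pmod{2}.
\]
Both sides are preserved by $4$-moves: the left by Proposition~\ref{prop-beta}, and the right by~\cite{MWY}. So we may assume that all linking numbers vanish.

Each $K_{k}$ then bounds a Seifert surface $F_{k}$ missing the other components. In general position, $\omu_{L}(ijk)$ has the parity of the number of points of $F_{i}\cap F_{j}\cap F_{k}$~\cite{C}. Choose a Seifert surface $F$ of $L$ which agrees with $F_{k}$ near each $K_{k}$, and let $F_{i}^{+}$ be a parallel copy of~$F_{i}$. For a curve $h$ on $F$, the value $\lambda_{i}(h)$ is the intersection number of $h$ with $F_{i}^{+}$ modulo~$2$. Hence $\varepsilon_{i}^{*}$ is represented by $F\cap F_{i}^{+}$.

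It follows that $\beta_{L}(\varepsilon_{i},\varepsilon_{j})$ is the intersection number of $F$ with the closed curve $\gamma=F_{i}^{+}\cap F_{j}^{+}$. This is $\lk(\gamma,L)$, the sum of the intersection numbers of $\gamma$ with the~$F_{k}$. The terms with $k=i,j$ vanish, and the others are $\omu_{L}(ijk)$ modulo~$2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} N.~Askitas, {\em The 4-move kills the Alexander polynomial}, preprint (2026), arXiv:2606.24268.

\bibitem{B} J.~S.~Birman, {\em Braids, links, and mapping class groups}, Ann. of Math. Stud. 82, Princeton Univ. Press, 1974.

\bibitem{C} T.~D.~Cochran, {\em Derivatives of links: Milnor's concordance invariants and Massey's products}, Mem. Amer. Math. Soc. {\bf 84} (1990), no.~427.

\bibitem{DP} M.~K.~D\k{a}bkowski and J.~H.~Przytycki, {\em Unexpected connections between Burnside groups and knot theory}, Proc. Natl. Acad. Sci. USA {\bf 101} (2004), 17357--17360.

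\bibitem{Fox} R.~H.~Fox, {\em Congruence classes of knots}, Osaka Math. J. {\bf 10} (1958), 37--41.

\bibitem{GL} C.~McA.~Gordon and R.~A.~Litherland, {\em On the signature of a link}, Invent. Math. {\bf 47} (1978), 53--69.

\bibitem{Ki} R.~Kirby (ed.), {\em Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997, 35--473.

\bibitem{La} M.~Lackenby, {\em Fox's congruence classes and the quantum-$SU(2)$ invariants of links in $3$-manifolds}, Comment. Math. Helv. {\bf 71} (1996), 664--677.

\bibitem{Le} J.~Levine, {\em A characterization of knot polynomials}, Topology {\bf 4} (1965), 135--141.

\bibitem{Li} W.~B.~R.~Lickorish, {\em Homeomorphisms of non-orientable two-manifolds}, Proc. Cambridge Philos. Soc. {\bf 59} (1963), 307--317.

\bibitem{MWY} H.~A.~Miyazawa, K.~Wada and A.~Yasuhara, {\em Classification of string links up to $2n$-moves and link-homotopy}, Ann. Inst. Fourier (Grenoble) {\bf 71} (2021), 889--911.

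\bibitem{MN} H.~Murakami and Y.~Nakanishi, {\em On a certain move generating link-homology}, Math. Ann. {\bf 284} (1989), 75--89.

\bibitem{NaS} S.~Naik and T.~Stanford, {\em A move on diagrams that generates $S$-equivalence of knots}, J. Knot Theory Ramifications {\bf 12} (2003), 717--724; arXiv:math/9911005.

\bibitem{N} Y.~Nakanishi, {\em On Fox's congruence classes of knots, II}, Osaka J. Math. {\bf 27} (1990), 207--215; correction, ibid., 973.

\bibitem{NS} Y.~Nakanishi and S.~Suzuki, {\em On Fox's congruence classes of knots}, Osaka J. Math. {\bf 24} (1987), 217--225.

\bibitem{R} D.~Rolfsen, {\em Knots and links}, Publish or Perish, 1976.

\bibitem{W} G.~E.~Wall, {\em On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. {\bf 3} (1963), 1--62.

\bibitem{Y} A.~Yasuhara, {\em An elementary proof that all unoriented spanning surfaces of a link are related by attaching/deleting tubes and M\"obius bands}, J. Knot Theory Ramifications {\bf 23} (2014), 1450004.
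\end{thebibliography}

\end{document}
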